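# Curvature from $L^2$-extension indices by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inayama proved that a sharper-than-optimal $L^2$-extension estimate on small discs forces a corresponding lower bound on the curvature of a Hermitian holomorphic vector bundle. We give a short proof in every rank. It consists of expanding one square, averaging it with the mean value property, and applying Taylor's formula to second order. The same computation gives the converse, the higher-dimensional theorem of Liu and Xu, and Inayama's recent asymptotic expansion of the index. It also extends that expansion to domains of arbitrary shape.

## 1. Introduction

Let $E$ be a holomorphic vector bundle over a domain $\Omega\subset\mathbb C$, with a Hermitian metric $h$. Put $\omega=i\,dz\wedge d\bar z$ and write the Chern curvature as $i\Theta_h=\omega\otimes K$. In a holomorphic frame, sections are column vectors, $h$ is a positive definite matrix function $H$, and
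$$
|s|_h^2=s^*Hs,\qquad K=-\partial_{\bar z}\big(H^{-1}H_z\big). \tag{1}
$$

For a disc $\Delta(a;r)\subset\Omega$ and $0\ne\xi\in E_a$, the *$L^2$-extension index* is
$$
L_h(a,r,\xi)=\inf\left\{\frac{\int_{\Delta(a;r)}|s|_h^2}{\pi r^2\,|\xi|_{h(a)}^2}\ :\ s \text{ holomorphic on }\Delta(a;r),\ s(a)=\xi\right\}.
$$
It is unchanged when $\xi$ is rescaled, so we always take $\xi$ to be a unit vector.

The main theorem of [I1] is the following.

**Theorem A** (Inayama [I1, Theorems 1.3 and 1.4]). *Let $h$ be smooth. Suppose that for each $a\in\Omega$ there are $\gamma_a\in(0,\operatorname{dist}(a,\partial\Omega))$ and a lower semicontinuous function $g_a\colon[0,\gamma_a]\to[0,\infty)$ such that*
$$
L_h(a,r,\xi)\le e^{-g_a(r)r^2}\qquad\text{for all } 0<r<\gamma_a \text{ and } 0\neq\xi\in E_a .
$$
*Then $i\Theta_h(a)\ge 2g_a(0)\,\omega\otimes\mathrm{Id}_E$ for each $a\in\Omega$.*

Theorem 1.3 of [I1] is the rank-one case, in which $H=e^{-\varphi}$ and $K=\varphi_{z\bar z}$.

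### Earlier proofs

The case $g_a\equiv0$ is the converse of the optimal $L^2$-extension theorem of Błocki [B] and Guan–Zhou [GZ]. This converse originates in [GZ] and was developed in [HPS], [DNW] and [DNWZ]. I know of three proofs of Theorem A itself.

1. **Inayama [I1]** twists the metric by a Gaussian and takes minimal extensions. He then applies the Cauchy–Schwarz and Jensen inequalities and removes two auxiliary parameters. In higher rank he also uses the optimal $L^2$-extension theorem.

2. **Liu and Xu [LX, Theorem 1.1]** gave the simplest previous proof. It works in every dimension and for curvature bounds of either sign. They first express a curvature bound through the complex Hessians of $\log|u|^2_{h^*}$, for holomorphic sections $u$ of the dual bundle [LX, Lemma 2.3]. They then pair $u$ with an extension $s$, and use the plurisubharmonicity of $\log|u(s)|$, Jensen's inequality, and a mean value criterion for Hessian bounds. The converse has a separate proof.

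3. **Inayama [I2, Theorem 1.2]** proved in September 2026 that, for smooth $h$,
$$
L_h(a,r,\xi)=1-\tfrac{r^2}{2}\langle K(a)\xi,\xi\rangle_h+O(r^4),
$$
together with the analogue for cylinders in $\mathbb C^n$. This is the most precise previous result, and it implies Theorem A. The proof normalizes a frame through third order, estimates the distance from the minimal extension to a constant section, and treats five terms of an expansion separately.

### What is new

The contribution of this note is the proof. In a holomorphic frame that is orthonormal at $a$, we show that the index lies between the averages of two explicit functions,
$$
\xi^*(2I-H^{-1})\xi\qquad\text{and}\qquad \xi^*H\xi .
$$
If also $dH(a)=0$, these functions differ by $O(|z-a|^4)$. So the extremal problem never has to be solved, and no information about its solution is needed.

The table compares the tools used for Theorem A and its converse in arbitrary rank.

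| Tool | [I1] | [LX] | [I2] | Here |
|---|---|---|---|---|
| Optimal $L^2$-extension theorem | yes | no | no | no |
| Minimal extensions | yes | no | yes | no |
| Subharmonicity of $\log\lvert f\rvert$ and Jensen's inequality | yes | yes | no | no |
| Curvature criterion on the dual bundle | yes | yes | no | no |
| Frame normalized beyond first order | for the converse | no | yes | no |
| Separate argument for the converse | yes | yes | no | no |

Section 2 contains the whole proof of Theorem A. Sections 3 and 4 show what else the argument gives. Among the statements, I claim as new only the extension to arbitrary domains in Theorem D.

The ingredients are classical. Normal frames are standard [D, Chapter V, (12.10)], and [I1] and [LX] use constant sections in such frames for the upper bound. Bounding a quadratic minimum from below by completing a square is the device behind the Voigt–Reuss bounds in homogenization. Here it replaces the logarithmic duality argument of [DNWZ] and [LX]. The link with that argument is that $\xi^*H^{-1}\xi$ is the squared dual norm of the covector $\xi^*$.

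## 2. The proof

**Theorem B.** *If $h$ is of class $C^2$ near $a$, then, uniformly in unit vectors $\xi\in E_a$,*
$$
L_h(a,r,\xi)=1-\frac{r^2}{2}\langle K(a)\xi,\xi\rangle_h+o(r^2)\qquad(r\to0).
$$

*Proof.* Take $a=0$, and let $M_r$ denote the average over $\Delta(0;r)$, for small $r$.

**The frame.** In a holomorphic frame that is orthonormal at $0$, we have $H=I+zA+\bar zA^*+O(|z|^2)$ with $A=H_z(0)$. Multiplying the frame by $I-zA$ replaces $H$ by $(I-zA)^*H(I-zA)$. So we may assume that
$$
H=I+O(|z|^2).
$$
Then $K(0)=-H_{z\bar z}(0)$ by (1). The functions $z^2,\ \bar z^2,\ |z|^2$ have averages $0,\ 0,\ r^2/2$, so Taylor's formula gives
$$
M_rH=I-\frac{r^2}{2}K(0)+o(r^2). \tag{2}
$$

**The square.** Let $s$ be any square-integrable holomorphic section on $\Delta(0;r)$ with $s(0)=\xi$. At every point,
$$
0\le|s-H^{-1}\xi|_h^2=|s|_h^2-2\operatorname{Re}(\xi^*s)+\xi^*H^{-1}\xi. \tag{3}
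$$
By the mean value property, $M_r(\xi^*s)=\xi^*\xi$. Averaging (3) and taking the infimum over $s$ therefore gives the first inequality in
$$
\xi^*M_r(2I-H^{-1})\,\xi\ \le\ L_h(0,r,\xi)\ \le\ \xi^*(M_rH)\,\xi. \tag{4}
$$
The second inequality comes from the constant section $s\equiv\xi$. The two bounds differ by $O(r^4)$, because
$$
H-(2I-H^{-1})=H^{-1}(H-I)^2=O(|z|^4). \tag{5}
$$
The theorem now follows from (2). $\square$

*Proof of Theorem A.* Let $\xi\in E_a$ be a unit vector. By lower semicontinuity, the hypothesis, and Theorem B, in that order,
$$
g_a(0)\le\liminf_{r\to0^+}g_a(r)\le\lim_{r\to0^+}\frac{-\log L_h(a,r,\xi)}{r^2}=\frac12\langle K(a)\xi,\xi\rangle_h .
$$
Hence $K(a)\ge2g_a(0)\,\mathrm{Id}_E$. $\square$

The proof uses the hypothesis only at the point $a$. It needs only a $C^2$ metric, and $g_a$ may have either sign.

## 3. The converse and flatness

Part (a) below shows that the constant $2$ in Theorem A is optimal; compare [I1, Corollaries 3.3 and 4.1]. Part (b) is [I1, Theorems 1.7 and 1.8].

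**Corollary C.** *Let $h$ be smooth.*

*(a) Let $a\in\Omega$ and $c\in\mathbb R$. Then $K(a)\ge c\,\mathrm{Id}_E$ if and only if, for every $\varepsilon>0$, there is $r_\varepsilon>0$ such that*
$$
L_h(a,r,\xi)\le e^{-(c-\varepsilon)r^2/2}\qquad\text{for all }0<r<r_\varepsilon\text{ and }0\ne\xi\in E_a .
$$

*(b) $K\equiv0$ if and only if $L_h\equiv1$. In that case the infimum defining $L_h$ is attained by exactly one section.*

*Proof.* By Theorem B, $-2r^{-2}\log L_h(a,r,\xi)$ tends to $\langle K(a)\xi,\xi\rangle_h$, uniformly in unit vectors $\xi$. This proves (a). It also shows that $L_h\equiv1$ implies $K\equiv0$.

Suppose that $K\equiv0$. On any disc in $\Omega$, parallel transport gives a parallel orthonormal frame. This frame is holomorphic, since the $(0,1)$-part of the Chern connection is $\bar\partial$. Thus $H\equiv I$ on the whole disc, and averaging the identity in (3) gives
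$$
M_r|s|_h^2=1+M_r|s-\xi|_h^2 .
$$
The minimum is $1$, and it is attained only at $s\equiv\xi$. $\square$

**Remark.** Corollaries 3.2 and 4.1 of [I1], and their application to direct images in [I1, Theorem 1.5], take $c\ge0$ and write $\max\{c-\varepsilon,0\}$ in place of $c-\varepsilon$. For $c>0$ the two formulations are equivalent. For $c=0$ the truncated estimate reads $L_h\le1$, and it implies $K(a)\ge0$ by (a).

The reverse implication for $c=0$ cannot hold under a hypothesis at $a$ alone. Indeed, $H=e^{|z|^4}$ has $K(0)=0$, while (4) gives $L_h(0,r,1)>1$. If $K\geq0$ on the whole disc, then $L_h\le1$ is the optimal $L^2$-extension theorem [B, GZ], which we neither use nor reprove.

## 4. Several variables and arbitrary domains

Now let $(E,h)$ be defined near $0\in\mathbb C^n$. Write $\Theta_h(0)=\sum K_{jl}\,dz_j\wedge d\bar z_l$, and for a unit vector $\xi\in E_0$ put
$$
Q_\xi(z)=\sum_{j,l}\langle K_{jl}\xi,\xi\rangle_h\,z_j\bar z_l .
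$$
The curvature at $0$ is at least $c$ in the sense of Griffiths exactly when $Q_\xi(z)\ge c|z|^2$ for all $z$ and all unit $\xi$.

Let $D\ni0$ be a bounded domain, $\lambda$ Lebesgue measure, and $A^2(D)$ the space of square-integrable holomorphic functions on $D$. Evaluation at $0$ is a nonzero bounded functional on $A^2(D)$. By the Riesz representation theorem, there is a unique pair $k\in A^2(D)$, $V>0$ such that $k(0)=1$ and
$$
\int_D f\,\bar k\,d\lambda=Vf(0)\qquad\text{for all } f\in A^2(D). \tag{6}
$$
Thus $k$ is the normalized unweighted Bergman kernel. Taking $f=k$ shows that $d\mu=V^{-1}|k|^2d\lambda$ is a probability measure on $D$. Define
$$
L_h(D,\xi)=\inf\left\{\frac1V\int_D|s|_h^2\,d\lambda\ :\ s\text{ holomorphic on }D,\ s(0)=\xi\right\}.
$$

Suppose that $D$ is balanced, meaning that $\tau D\subset D$ for all complex $\tau$ with $|\tau|\le1$. The mean value property on the circles $\theta\mapsto e^{i\theta}z$ then gives $k\equiv1$ and $V=\lambda(D)$. So on discs, cylinders and products of balls, $L_h(D,\xi)$ is the index used in [I1], [LX] and [I2].

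**Theorem D.** *Let $h$ be of class $C^2$. For every $\varepsilon>0$ there is $\rho>0$ such that, for every domain $D$ with $0\in D\subset\{|z|<\rho\}$ and every unit vector $\xi\in E_0$,*
$$
\left|L_h(D,\xi)-1+\int_DQ_\xi\,d\mu\right|\le\varepsilon\int_D|z|^2\,d\mu .
$$
*If $h$ is of class $C^4$, there are $C,\rho>0$, depending only on $h$, such that the left side is at most $C\int_D|z|^4d\mu$ whenever in addition $D=-D$.*

*Proof.* Multiply a holomorphic frame that is orthonormal at $0$ by $I-\sum z_jH_{z_j}(0)$. As before, we get $H=I+O(|z|^2)$ and $K_{jl}=-H_{z_j\bar z_l}(0)$.

For a square-integrable holomorphic section $s$ with $s(0)=\xi$, integrate
$$
0\le|s-kH^{-1}\xi|_h^2=|s|_h^2-2\operatorname{Re}(\bar k\,\xi^*s)+|k|^2\,\xi^*H^{-1}\xi
$$
and apply (6) to $f=\xi^*s$. Together with the competitor $s=k\xi$, this gives
$$
\int_D\xi^*(2I-H^{-1})\xi\,d\mu\le L_h(D,\xi)\le\int_D\xi^*H\xi\,d\mu .
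$$
By (5), the two bounds differ by $O\big(\int_D|z|^4d\mu\big)$, with a constant independent of $D$ and $\xi$. Note that $|z|^4\le\rho^2|z|^2$ on $D$.

By Taylor's formula, uniformly in $\xi$,
$$
\xi^*H\xi=1+2\operatorname{Re}p_\xi(z)-Q_\xi(z)+o(|z|^2),
$$
where $p_\xi$ is a homogeneous holomorphic quadratic polynomial. Taking $f=kp_\xi$ in (6) gives $\int_Dp_\xi\,d\mu=0$. This proves the first assertion.

If $h$ is of class $C^4$, the Taylor remainder is a homogeneous cubic in $z,\bar z$ plus $O(|z|^4)$. If $D=-D$, then $k(-z)=k(z)$ by uniqueness. Hence $\mu$ is even and the cubic integrates to zero. This proves the second assertion. $\square$

**The expansion of [I2].** Let $U$ be unitary and let $D=U(\Delta_r\times\mathbb B_t^{n-1})$, a rotated product of a disc of radius $r$ and a ball of radius $t$. Put $w=U^{-1}z$. The average of $w_j\bar w_l$ over $D$ is $0$ for $j\ne l$, is $r^2/2$ for $j=l=1$, and is $t^2/n$ for $j=l\ge2$. For $h$ of class $C^4$, Theorem D therefore gives
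$$
L_h(D,\xi)=1-\frac{r^2}{2}Q_\xi(Ue_1)-\frac{t^2}{n}\sum_{j=2}^nQ_\xi(Ue_j)+O\big((r^2+t^2)^2\big), \tag{7}
$$
uniformly in $U$ and $\xi$, where $e_1,\dots,e_n$ is the standard basis. This is [I2, Theorem 1.2].

**The theorem of [LX].** For smooth $h$, Theorem 1.1 of [LX] says that the curvature at $0$ is at least $c$ in the sense of Griffiths if and only if, for every $\varepsilon>0$,
$$
L_h(D,\xi)\le1-(c-\varepsilon)\int_D|z|^2d\mu
$$
for all unit $\xi$ and all sufficiently small cylinders $D$ as above.

If $Q_\xi\ge c|z|^2$, this estimate is immediate from Theorem D. Conversely, assume the estimate and let $v\in\mathbb C^n$ be a unit vector. Choose $U$ with $Ue_1=v$, put $t=r^2$, and let $r\to0$ in (7). This gives $Q_\xi(v)\ge c-\varepsilon$ for every $\varepsilon>0$, so $Q_\xi(v)\ge c$.

## References

Theorem numbers for [I1], [I2] and [LX] refer to the arXiv versions.

[B] Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. **193** (2013), 149–158.

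[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, Institut Fourier.

[DNW] F. Deng, J. Ning and Z. Wang, *Characterizations of plurisubharmonic functions*, Sci. China Math. **64** (2021), 1959–1970.

[DNWZ] F. Deng, J. Ning, Z. Wang and X. Zhou, *Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\bar\partial$*, Math. Ann. **385** (2023), 575–607.

[GZ] Q. Guan and X. Zhou, *A solution of an $L^2$ extension problem with an optimal estimate and applications*, Ann. of Math. (2) **181** (2015), 1139–1208.

[HPS] C. Hacon, M. Popa and C. Schnell, *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. **712** (2018), 143–195.

[I1] T. Inayama, *$L^2$-extension indices, sharper estimates and curvature positivity*, Ann. Inst. Fourier, published online 2025, doi:10.5802/aif.3738; arXiv:2210.08456.

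[I2] T. Inayama, *Asymptotic expansions of $L^2$-extension indices and curvature positivity*, arXiv:2609.15088 (2026).

[LX] Z. Liu and W. Xu, *Characterizations of Griffiths positivity, pluriharmonicity and flatness*, arXiv:2210.17361.
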